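\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cond}[thm]{Condition}
\newtheorem{ex}[thm]{Example}

\newcommand{\enuma}[1]{\begin{enumerate}[\textup{(}a\textup{)}] #1 \end{enumerate}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cX}{\mathcal X}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fR}{\mathfrak R_{\mathfrak s}^\sharp}
\newcommand{\nr}{\mathrm{nr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
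\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Hecke algebras of inner forms of $\SL_n$]
{A short route to the Hecke algebras\\ of inner forms of $p$-adic $\SL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aubert, Baum, Plymen and Solleveld described the Hecke algebras of an inner form of
$\SL_n$ over a non-archimedean local field in terms of affine Hecke algebras of type $A$.
We give a short proof of their description, which uses about simple types only their
existence, their covers and their Hecke algebras. It applies to all split groups, and to
every case in which the projective action in their statement is unambiguously defined.
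In the remaining cases the statement can be false. We give counterexamples, and the same
proof yields a corrected statement for all inner forms.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $D$ be a central division algebra of dimension $d^2$ over a non-archimedean local
field $F$. We put $G = \GL_m(D)$ and write $G^\sharp$ for the kernel of the reduced norm
$\Nrd : G \to F^\times$, an inner form of $\SL_{md}(F)$. For $H \subset G$ we put
$H^\sharp = H \cap G^\sharp$.

For $D = F$ the types and Hecke algebras of $G^\sharp$ were studied by Bushnell--Kutzko
\cite{BK1} and Goldberg--Roche \cite{GR1,GR2}. Aubert, Baum, Plymen and Solleveld
\cite{ABPS} treated general $D$, starting from the types for $G$ of S\'echerre and Stevens
\cite{Sec,SS4,SS6}. There are now structure theorems for much larger classes of groups
\cite{Sol,AFMO,Nie}. These involve a 2-cocycle which is not determined in general, and we
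know of no derivation of the main theorem of \cite{ABPS} from them. Our aim is to prove
that theorem in a few pages, and to correct it where necessary.

Fix an inertial class $\fs = [L,\omega]_G$ and a parabolic subgroup $P$ with Levi factor
$L$. The Bernstein torus is $T_\fs = X_\nr(L)/\Delta$, where $\Delta$ is the stabilizer of
$\omega$ in the group $X_\nr(L)$ of unramified characters. The stabilizer $W_\fs$ of
$\fs_L = [L,\omega]_L$ in $N_G(L)/L$ has the form $N_M(L)/L$ for a Levi subgroup $M$.
The constituents of the restrictions to $G^\sharp$ of the members of $\Irr^\fs(G)$ form a
set $\Irr^\fs(G^\sharp)$. It is a finite union of Bernstein components, and
$\cH(G^\sharp)^\fs$ denotes the corresponding ideal of the Hecke algebra $\cH(G^\sharp)$.

Let $(K_L,\lambda_L)$ be a simple type for $\fs_L$, with covers $(K,\lambda)$ in $M$ and
$(K_G,\lambda_G)$ in $G$, chosen as in Section \ref{sec:not}. The Hecke algebra of these
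covers is an affine Hecke algebra $\cH(T_\fs,W_\fs,q_\fs)$, with basis $\theta_x[w]$ for
$x \in X^*(T_\fs)$ and $w \in W_\fs$. Let $e^\sharp \in \cH(G^\sharp)$ be the sum of the
central idempotents of the distinct constituents of $\lambda_G|_{K_G^\sharp}$. This is the
idempotent called $e_{\mu_{G^\sharp}}$ in \cite{ABPS}. As in that paper we put
\begin{align*}
& X^L(\fs) = \{ \gamma \in \Irr(L/L^\sharp Z(G)) \mid \fs_L \otimes \gamma = \fs_L \}, \\
& \fR = \{ r \in N_G(L)/L \mid r \text{ normalizes } P \cap M, \;
  r(\fs_L) \in \fs_L \otimes \Irr(L/L^\sharp Z(G)) \}, \\
& T_\fs^\sharp = T_\fs / X_\nr(L/L^\sharp), \qquad
  V_\mu = \sum\nolimits_{\gamma \in X^L(\fs)} e_{\lambda_L \otimes \gamma} V_\omega .
\end{align*}
For a subspace $V \subset V_\omega$, let $X^L(\omega,V)$ be the group of those
$\gamma \in \Irr(L/L^\sharp)$ for which some isomorphism
$\omega \otimes \gamma \to \omega$ is the identity on $V$.

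We represent $\fR$ by permutation matrices. Consider the triples
$\sigma = (r,\gamma,\chi)$ in $\fR \times \Irr(L/L^\sharp) \times X_\nr(L)$ for which there
is an isomorphism
\[
J_\sigma : r(\omega) \otimes \gamma \to \omega \otimes \chi ,
\qquad \text{where } r(\omega)(l) = \omega(r^{-1} l r).
\]
Each $J_\sigma$ is an operator on $V_\omega$, unique up to a scalar. In \cite{ABPS} the
pair $(r,\gamma)$ is made to act on $V_\mu$ through $J_\sigma$. That gives an unambiguous
projective action precisely when
\begin{equation}\tag{$*$}\label{eq:star}
\text{every } J_\sigma \text{ stabilizes } V_\mu, \text{ and up to scalars }
J_\sigma|_{V_\mu} \text{ does not depend on } \chi .
\end{equation}

\begin{thmintro}\label{thm:1}
Suppose that $D = F$ or that \eqref{eq:star} holds. Then $\cH(G^\sharp)^\fs$ is Morita
equivalent to the direct sum of $|X^L(\omega,V_\mu)|$ copies of
$e^\sharp \cH(G^\sharp) e^\sharp$, and
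\[
e^\sharp \cH(G^\sharp) e^\sharp \cong
\big( \cH(T_\fs^\sharp,W_\fs,q_\fs) \otimes \End(V_\mu)
\big)^{X^L(\fs) / X^L(\omega,V_\mu) X_\nr(L/L^\sharp Z(G))} \rtimes \fR .
\]
Both groups act through automorphisms of $T_\fs \rtimes W_\fs$ and projective
transformations of $V_\mu$. The latter are linear if $D = F$.
\end{thmintro}

Without its first sentence, this is \cite[Theorem 1]{ABPS}. \emph{In that generality the
statement is false.} The isomorphism fails already for a quaternion algebra with $m = 1$
(Example \ref{ex:1}), and the number of copies can be wrong too (Example \ref{ex:3}). The
argument of \cite{ABPS} relies on \eqref{eq:star}, see Lemmas 3.4 and 4.11 there.

For a statement that is always true, one enlarges both $V_\mu$ and $T_\fs$. Put
$V_\nu = \sum_\sigma J_\sigma V_\mu$. (This space also occurs in \cite[\S 4.2]{ABPS}, where
it is identified with $V_\mu$.) Let $\Delta_\nu$ be the group of $\chi \in \Delta$ for which
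$J_{(1,1,\chi)}$ is a scalar on $V_\nu$, and put $T_\nu = X_\nr(L)/\Delta_\nu$ and
$T_\nu^\sharp = T_\nu / X_\nr(L/L^\sharp)$.

\begin{thmintro}\label{thm:2}
Let $D$ and $\fs$ be arbitrary, and put $k = \dim V_\nu / \dim V_\mu$.
\enuma{
\item $\cH(G^\sharp)^\fs$ is Morita equivalent to the direct sum of $|X^L(\omega,V_\nu)|$
copies of $e^\sharp \cH(G^\sharp) e^\sharp$.
\item There is an isomorphism
\[
M_k \big( e^\sharp \cH(G^\sharp) e^\sharp \big) \cong
\big( \cH(T_\nu^\sharp,W_\fs,q_\fs) \otimes \End(V_\nu) \big)^{\cX} \rtimes \fR ,
\]
where $\cX$ is an extension of $X^L(\fs) / X^L(\omega,V_\nu) X_\nr(L/L^\sharp Z(G))$ by
$\Delta/\Delta_\nu$. Both groups act through triples $\sigma = (r,\gamma,\chi)$, by
\begin{equation}\label{eq:beta}
\beta_\sigma (\theta_x [w] \otimes h) =
\chi(rx)^{-1} \, \theta_{rx} [r w r^{-1}] \otimes J_\sigma h J_\sigma^{-1} .
\end{equation}
}
\end{thmintro}

Condition \eqref{eq:star} says exactly that $V_\nu = V_\mu$ and $\Delta_\nu = \Delta$, and
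then the two theorems coincide. The proof has three independent steps, which are combined
in \S \ref{par:proofs}.
\begin{itemize}
\item Fourier inversion on $\fo_F^\times$ identifies $e^\sharp \cH(G^\sharp) e^\sharp$ with
the invariants of a group of characters in a subalgebra of $\cH(G)$. Applied to the other
cosets of $G^\sharp$, it also counts the copies (Section \ref{sec:res}).
\item Two covers of types for $[L,\omega]_M$ interact exactly as the types do, up to a
positive ratio of volumes. This gives an explicit isomorphism with a subalgebra of
$\cH(M \rtimes \fR)$, which visibly commutes with twisting by characters
(Section \ref{sec:desc}).
\item An automorphism of finite order of $\cH(T_\fs,W_\fs,q_\fs)$ which rescales every
$\theta_x$ must fix every $[w]$. This reduces the computation of the action to the
supercuspidal level, where it is immediate (Section \ref{sec:str}).
\end{itemize}

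The plan of taking invariants and descending to $M \rtimes \fR$ is that of \cite{ABPS}. We
do without the intermediate group $G^\sharp Z(G)$, the chains of Morita equivalences, the
decomposition of restrictions by twisted group algebras, the conjugacy theorem for simple
types, strata, projective normalizers and the local Langlands correspondence. The second
step extends \cite[Theorem 12.1]{BK2}, and normalized averaging between covers is also used
in \cite[\S 3]{AFMO}. The third step uses the intertwining elements of \cite{Lus}. For
$D = F$ we normalize intertwiners by a Whittaker functional, which is a classical device.

\section{Notations and conventions}\label{sec:not}

Representations are smooth and complex. Parabolic induction and Jacquet restriction are
normalized. Group elements, and elements of Hecke algebras of closed subgroups, are
regarded as compactly supported distributions on $G$. We write $e_\tau$ for the central
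idempotent of an irreducible representation $\tau$ of a compact open subgroup. The common
kernel of the unramified characters of $L$ is $L^1$, and $L/L^1$ is written additively.

We use Yoneda's lemma in the following form. If $e,e'$ are idempotents in a Hecke algebra
$\cH$, the natural transformations from $V \mapsto e'V$ to $V \mapsto eV$ are the elements
of $e \cH e'$. Here $V$ may be confined to any direct factor of the category of modules to
which $e$ and $e'$ belong.

\subsection{Groups of characters}

We may assume that $P$ is block upper triangular and that
\[
L = \prod\nolimits_i \GL_{m_i}(D)^{n_i}, \qquad
\omega = \bigotimes\nolimits_i \omega_i^{\otimes n_i}, \qquad
M = \prod\nolimits_i M_i = \prod\nolimits_i \GL_{m_i n_i}(D),
\]
with the $\omega_i$ in distinct inertial classes. We write $\fs_M = [L,\omega]_M$ and
$\Gamma = \Irr(G/G^\sharp) = \Irr(L/L^\sharp)$. Let
$\Gamma_0 \subset \Gamma_L \subset \Gamma_G$ be the subgroups of $\Gamma$ formed by the
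characters which are unramified, which fix $\fs_L$, and which fix $\fs$.

An element $\gamma \in \Gamma_G$ permutes the inertial classes of the $\omega_i$ and
preserves $m_i$ and $n_i$. So there is a unique permutation $r$ of the blocks $M_i$ with
$r(\fs_L) \otimes \gamma = \fs_L$. The pairs $(r,\gamma)$ form an abelian group
$\Sigma \cong \Gamma_G$. Central characters show that $\gamma|_{Z(G)}$ is unramified, so
$\gamma$ becomes trivial on $Z(G)$ after multiplication by an element of $\Gamma_0$. Hence
\begin{equation}\label{eq:groups}
\Gamma_G / \Gamma_L \cong \fR, \qquad
\Gamma_L / \Gamma_0 \cong X^L(\fs) / X_\nr(L/L^\sharp Z(G)) .
\end{equation}
The classes $r(\fs_M)$ with $r \in \fR$ are distinct. The triples $\sigma$ from the
introduction form an extension $\hat\Sigma$ of $\Sigma$ by $\Delta$, with product
$(r,\gamma,\chi)(r',\gamma',\chi') = (rr',\gamma\gamma',\chi \, r(\chi'))$. By Schur's lemma
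$\sigma \mapsto J_\sigma$ is a projective representation of $\hat\Sigma$.

Characters and pairs act on Hecke algebras by $\alpha_\gamma(f) = \gamma^{-1} f$ (pointwise
product) and $\alpha_{(r,\gamma)}(f) = r \alpha_\gamma(f) r^{-1}$. Thus
$\alpha_{(r,\gamma)}(e_\tau) = e_{r(\tau) \otimes \gamma}$.

\subsection{Results that we quote}

Apart from the general theory of \cite{BeDe} and \cite{Lus}, and Whittaker models when
$D = F$, we use the following four results.

\begin{itemize}
\item[(R)] \cite[\S 2]{Tad}, \cite{Hen}. Every irreducible representation of $G^\sharp$
occurs in some $\pi \in \Irr(G)$. The restriction of $\pi$ to $G^\sharp$ is a finite direct
sum of $G$-conjugates of one irreducible representation, and the stabilizer of $\pi$ in
$\Gamma$ is finite.
\item[(I)] \cite{Roc}, \cite[\S 12]{BK2}. For every parabolic subgroup $Q$ with Levi factor
$M$, induction $I_Q^G$ is an equivalence $\Rep^{\fs_M}(M) \to \Rep^\fs(G)$. For irreducible
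$\pi$, the character of $I_Q^G(\pi)$ does not depend on $Q$ \cite[Lemma 5.4]{BDK}.
\item[(C)] \cite[\S\S 7--8]{BK2}. Let $(C,\tau)$ be a cover of $(C \cap M,\tau_M)$, and let
$MU$ and $M\bar U$ be any opposite parabolic subgroups. Then
$C = (C \cap M)(C \cap U)(C \cap \bar U)$, and $\tau$ extends $\tau_M$ trivially on the last
two factors. For every representation $V$, the projection to the Jacquet module restricts to
a bijection $e_\tau V \to e_{\tau_M} V_U$. A cover of a type is a type for the induced
inertial class. The same holds for covers from $L$ to $M$.
\item[(T)] \cite[Th\'eor\`eme 4.6 and \S 5]{Sec}, \cite{SS4,SS6}. There are an $\fs_L$-type
$(K_L,\lambda_L)$ with $\lambda_L = \bigotimes_i \lambda_{L,i}^{\otimes n_i}$, an $M$-cover
$(K,\lambda) = \prod_i (K_i,\lambda_i)$ of it, and a $G$-cover $(K_G,\lambda_G)$ of
$(K,\lambda)$. There is a $W_\fs$-stable lattice $X \subset L/L^1$, with a lift
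$x \mapsto \tilde x \in L$, such that
\[
e_{\lambda_L} \cH(L) e_{\lambda_L} \cong \C[X] \otimes \End(V_\lambda), \quad
e_\lambda \cH(M) e_\lambda \cong \cH(X \rtimes W_\fs,q_\fs) \otimes \End(V_\lambda) .
\]
Here $\End(V_\lambda)$ corresponds to the functions supported in $K_L$, respectively $K$.
The algebra $\cH(X \rtimes W_\fs,q_\fs)$ is a tensor product of affine Hecke algebras of
type $\GL_{n_i}$ with parameters $q_i > 1$. The basis elements $x$ and $[xw]$ are supported
in $K_L \tilde x K_L$ and $K \tilde x w K$, and these double cosets are distinct.
\end{itemize}

By (R) for $\omega_1$, the group $\Gamma_L/\Gamma_0$ is finite, and hence so is
$\Gamma_G/\Gamma_0$. By (T), $e_{\lambda_L} V_\omega$ is irreducible under $K_L$, and we
identify it with $V_\lambda$. The theorem of \cite{ABPS} is stated for types normalized as
in \cite[\S 3.1]{ABPS}. We make the same choice, of which we need only the following.

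\begin{cond}\label{cond}
If an element of $\fR$ carries $M_i$ to $M_j$, then $K_i = K_j$, and $\lambda_j$ is the twist
of $\lambda_i$ by a character that factors through $\Nrd$.
\end{cond}

Thus $\fR$ normalizes $K$. Let $\Omega \subset \Irr(K)$ be the $\Sigma$-orbit of $\lambda$.
Every $\rho \in \Omega$ is an $\fs_M$-type of the form $\lambda \otimes \xi$, where $\xi$ is a
character of $M$ which we may take of finite order. We put $\rho_L = \rho|_{K_L}$ and
$V_\rho = e_{\rho_L} V_\omega$. Then $J_\sigma V_\rho = V_{r(\rho) \otimes \gamma}$, so
$V_\nu = \bigoplus_{\rho \in \Omega} V_\rho$. For $\rho = \lambda \otimes \gamma$ with
$\gamma \in \Gamma$, the cover $\rho_G = \lambda_G \otimes \gamma$ depends only on $\rho$.
Summing over isomorphism classes, we define idempotents
\[
e_\mu = \sum_{\rho \in \lambda \otimes \Gamma_L} e_\rho, \qquad
e_\nu = \sum_{\rho \in \Omega} e_\rho, \qquad
e_M = \sum_{\rho \in \lambda \otimes \Gamma_G} e_\rho, \qquad
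e_G = \sum_{\rho \in \lambda \otimes \Gamma_G} e_{\rho_G} .
\]
We will compare the three algebras
\[
\cB = e^\sharp \cH(G^\sharp) e^\sharp, \qquad \cA = e_G \cH(G) e_G, \qquad
A = e_\nu \cH(M) e_\nu .
\]
The group $\Gamma_G$ acts on $\cA$, and $\Sigma$ acts on $A$.

\section{Restriction to the derived group}\label{sec:res}

Restriction to $G^\sharp$ commutes with parabolic induction, and unramified characters of
$L^\sharp$ extend to $L$. So $\Irr^\fs(G^\sharp)$ is indeed a finite union of Bernstein
components, namely those given by the constituents of $\omega|_{L^\sharp}$.

By Clifford theory, an irreducible representation of $K_G$ has a $K_G^\sharp$-constituent in
common with $\lambda_G$ if and only if it is a twist of $\lambda_G$ by an element of $\Gamma$.
In that case the two restrictions are isomorphic. Hence, as operators on representations
of $G$,
\begin{equation}\label{eq:sharp}
e^\sharp = \sum\nolimits_{\rho \in \lambda \otimes \Gamma} e_{\rho_G} .
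\end{equation}
As $\lambda_G \otimes \gamma$ is a type for $\fs \otimes \gamma$, we see that $e^\sharp$ acts
as $e_G$ on $\Rep^\fs(G)$, and as zero on every block which is not a twist of $\fs$. For
$g \in G$ we put
\[
\cB_g = e^\sharp \, g \cH(G^\sharp) \, e^\sharp, \qquad
\cA_g = \{ a \in \cA \mid \gamma a = \gamma(g) a \text{ for all } \gamma \in \Gamma_G \} .
\]

\begin{prop}\label{prop:res}
The maps $f \mapsto f e_G$ are bijections $\cB_g \to \cA_g$, compatible with products. In
particular $\cB \cong \cA^{\Gamma_G}$.
\end{prop}
\begin{proof}
For $f \in \cB_g$, the element $f e_G$ is the unique member of $\cH(G)^\fs$ that acts like $f$
on $\Rep^\fs(G)$. This gives compatibility with products. It lies in $\cA_g$ because
$\gamma f = \gamma(g) f$ for all $\gamma \in \Gamma$. By the same identity, if $f$ acts as zero
on $\Rep^\fs(G)$, then it does so on all twists of that block. It then acts as zero on every
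representation of $G$, so $f = 0$.

Let $a \in \cA_g$. Since $\Gamma_0 \subset \Gamma_G$, the support of $a$ lies in $gG^1$. Let
$f \in g\cH(G^\sharp)$ be the restriction of $a$ to $gG^\sharp$. The compact group
$G^1/G^\sharp \cong \fo_F^\times$ has dual $\Gamma/\Gamma_0$, and we give it volume $1$. For a
vector $v$ in a representation $\pi$ of $G$, apply Fourier inversion to the locally constant
function $h \mapsto \int_{G^\sharp} a(ghy) \pi(ghy) v \, dy$ on this group. We get
\[
\pi(f) v = \sum\nolimits_{\gamma \in \Gamma/\Gamma_0} \gamma(g)^{-1} \pi(\gamma a) v .
\]
If $\pi \in \Rep^\fs(G)$, only the $\gamma \in \Gamma_G$ contribute, and each gives $\pi(a)v$.
So $e^\sharp f e^\sharp$ is mapped to $[\Gamma_G : \Gamma_0] \, a$.
\end{proof}

Put $G' = G^\sharp K_G$. As $e_G$ is supported in $G'$, supports define a grading of $\cA$ by
the abelian group $G/G'$. The hypothesis of the next result will be checked in
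\S \ref{par:proofs}.

\begin{prop}\label{prop:copies}
Suppose that every nonzero homogeneous component of $\cA$ contains a unit. Let $Y$ be the
kernel of the action of $\Gamma_G$ on $\cA$. Then $\cH(G^\sharp)^\fs$ is the direct sum of
$|Y|$ ideals, the $G$-conjugates of $\cI = \cH(G^\sharp) e^\sharp \cH(G^\sharp)$. Each of them
is Morita equivalent to $\cB$.
\end{prop}
\begin{proof}
The stabilizer $H$ of $\cI$ in $G$ contains $G' Z(G)$, so it has finite index. If $\cA$ is
zero in degree $gG'$, then $\cB_g = 0$ by Proposition \ref{prop:res}. This means that
$\cI \cdot g \cI g^{-1} = 0$.

Otherwise, let $b$ be a unit of degree $gG'$. Since $e_G h e_G \in \cA_h$ for all $h$, we have
$b \in \sum_h \cA_h$ and $b^{-1} \in \sum_h \cA_{h^{-1}}$, with $h$ running through $gG'$.
Taking $\Gamma_G$-invariant parts in $b b^{-1} = e_G$ gives
$e_G \in \sum_h \cA_h \cA_{h^{-1}}$. By Proposition \ref{prop:res},
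\[
e^\sharp \in \sum\nolimits_h \cB_h \cB_{h^{-1}} \subset \sum\nolimits_h h \cI h^{-1}
= g \cI g^{-1} .
\]
The same applies to $g^{-1}$, so $g \in H$.

Thus $H/G'$ is the set of degrees that occur in $\cA$, whence $Y = \Irr(G/H)$. So $\cI$ has
$|Y|$ conjugates, and the product of two distinct ones is zero. Their sum $\cI'$ is direct,
because $\cH(G^\sharp)$ has no nonzero ideal of square zero.

Let $\pi^\sharp \in \Irr(G^\sharp)$ occur in $\pi \in \Irr(G)$. By (R), $\cI'$ acts
nontrivially on $\pi^\sharp$ if and only if $\pi(e^\sharp) \neq 0$. By \eqref{eq:sharp}, this
says that a twist of $\pi$ lies in $\Irr^\fs(G)$. So $\cI'$ acts nontrivially on precisely the
members of $\Irr^\fs(G^\sharp)$. Hence $\cI' \subset \cH(G^\sharp)^\fs$, and the quotient is
zero because it has no simple modules. Finally, $e^\sharp$ generates $\cI$ as an ideal, so
$\cI$ is Morita equivalent to $\cB$.
\end{proof}

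\section{Descent to a Levi subgroup}\label{sec:desc}

\subsection{Comparison of covers}

Fix a parabolic subgroup $Q = MU$, with modulus character $\delta_Q$ and opposite $M\bar U$,
and fix a Haar measure on $\bar U$. Let $(C,\tau)$ and $(C',\tau')$ be $G$-covers of
$\fs_M$-types. We write $C^- = C \cap \bar U$ and
\[
c_Q(C,C') = \frac{\vol(C^- \cap C'^-)}{\vol(C^-)^{1/2} \vol(C'^-)^{1/2}} > 0 .
\]
For $\pi \in \Rep^{\fs_M}(M)$ and $v \in e_{\tau_M} V_\pi$, let $f_{C,v} \in I_Q^G(\pi)$ be the
function supported in $QC = QC^-$ which takes the value $\vol(C^-)^{-1/2} v$ on $C^-$.

\begin{lem}\label{lem:covers}
\enuma{
\item The map $v \mapsto f_{C,v}$ is a bijection $e_{\tau_M} V_\pi \to e_\tau I_Q^G(\pi)$. For
$y \in M$ we have $y f_{C,v} = f_{yCy^{-1},\pi(y)v}$.
\item $e_{\tau'} f_{C,v} = c_Q(C,C') f_{C',v'}$, where $v' = e_{\tau'_M} v$.
\item If $e_{\tau'_M} e_{\tau_M} \neq 0$, then $c_Q(C,C')$ does not depend on $Q$.
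}
\end{lem}
\begin{proof}
(a) The action of $C \cap M$ on $e_{\tau_M} V_\pi$ extends to a $\tau$-isotypic action of $C$,
for which $v \mapsto f_{C,v}$ is equivariant. So $f_{C,v} \in e_\tau I_Q^G(\pi)$. Evaluation at
$1$ is the counit of Frobenius reciprocity. By (I), it identifies the $\fs_M$-component of
$I_Q^G(\pi)_U$ with $\pi$. By (C), it is therefore a bijection
$e_\tau I_Q^G(\pi) \to e_{\tau_M} V_\pi$. This proves the first claim. The second follows from
$\vol(y C^- y^{-1}) = \delta_Q(y)^{-1} \vol(C^-)$.

(b) It suffices to compare the values at $1$. The measure $e_{\tau'}$ is the product of
$e_{\tau'_M}$ and the Haar probability measures on $C' \cap U$ and $C'^-$. Hence
\[
(e_{\tau'} f_{C,v})(1) = \frac{1}{\vol(C'^-)} \int_{C'^-} e_{\tau'_M} f_{C,v}(u) \, du
= \frac{\vol(C^- \cap C'^-)}{\vol(C'^-) \vol(C^-)^{1/2}} \, v' .
\]

(c) For irreducible $\pi$, parts (a) and (b) give
\[
\tr I_Q^G(\pi) (e_\tau e_{\tau'} e_\tau) =
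c_Q(C,C')^2 \, \tr \pi (e_{\tau_M} e_{\tau'_M} e_{\tau_M}) .
\]
By (I), the left side does not depend on $Q$. The trace on the right is $\tr \pi(a^* a)$ with
$a = e_{\tau'_M} e_{\tau_M} \neq 0$, so it is nonzero for some unitary $\pi$.
\end{proof}

Let $M^+$ be the subgroup $M \rtimes \fR$ of $G$.

\begin{prop}\label{prop:desc}
There is a $\Gamma_G$-equivariant algebra isomorphism
\[
e_M \cH(M^+) e_M \to \cA, \qquad
e_M h e_M \mapsto c_Q(K_G, h^{-1} K_G h)^{-1} e_G h e_G \quad (h \in M^+).
\]
\end{prop}
\begin{proof}
Since the classes $r(\fs_M)$ are distinct, $\Ind_M^{M^+}$ is an equivalence from
$\Rep^{\fs_M}(M)$ to the category of $M^+$-representations whose restriction to $M$ lies in
$\prod_r \Rep^{r(\fs_M)}(M)$. By (I) and Yoneda's lemma, our two algebras are the endomorphism
algebras of the functors
\[
\pi \mapsto e_M \Ind_M^{M^+}(\pi) \qquad \text{and} \qquad \pi \mapsto e_G I_Q^G(\pi)
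\]
on $\Rep^{\fs_M}(M)$. We construct an isomorphism $\Psi$ between these functors.

Given $\rho \in \lambda \otimes \Gamma_G$, choose $g \in M^+$ such that $g^{-1}(\rho)$ is an
$\fs_M$-type. The coset $gM$ is unique. The space $e_\rho \Ind_M^{M^+}(\pi)$ consists of the
vectors $g \otimes v$ with $v \in e_{g^{-1}(\rho)} V_\pi$, and we put
\[
\Psi(g \otimes v) = g \, f_{g^{-1} K_G g, v} .
\]
By Lemma \ref{lem:covers}.a, this is independent of the choice of $g$, and it is a bijection
onto $e_{\rho_G} I_Q^G(\pi)$. Summing over $\rho$ we obtain $\Psi$, and with it an isomorphism
between the two algebras.

Let $h \in M^+$ and $\rho,\rho' \in \lambda \otimes \Gamma_G$. We claim that
\begin{equation}\label{eq:Psi}
e_{\rho'_G} h e_{\rho_G} \circ \Psi = c_Q(K_G, h^{-1} K_G h) \; \Psi \circ e_{\rho'} h e_\rho .
\end{equation}
If $e_{\rho'} h e_\rho = 0$, both sides vanish, since
$e_{\rho_G} = e_\rho e_{\rho_G} = e_{\rho_G} e_\rho$. Otherwise $(hg)^{-1}(\rho')$ is an
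$\fs_M$-type. Then Lemma \ref{lem:covers}.b, for $C = g^{-1} K_G g$ and
$C' = (hg)^{-1} K_G hg$, gives \eqref{eq:Psi} with the constant $c_Q(C,C')$. By
Lemma \ref{lem:covers}.c, this constant equals
$c_{g^{-1} Q g}(C,C') = c_Q(K_G, h^{-1} K_G h)$.

Summing \eqref{eq:Psi} over $\rho$ and $\rho'$ gives the stated formula. The elements
$e_M h e_M$ span $e_M \cH(M^+) e_M$, and $\alpha_\gamma$ multiplies both $e_M h e_M$ and
$e_G h e_G$ by $\gamma(h)^{-1}$. So the isomorphism is equivariant.
\end{proof}

\subsection{The crossed product}

The idempotents $r e_\nu r^{-1}$ with $r \in \fR$ belong to distinct blocks of $\cH(M)$. Their
sum $e^+$ is $\Gamma_G$-invariant, commutes with $\fR$ and satisfies $e^+ e_M = e_M$. We put
$A^+ = e^+ \cH(M^+) e^+$. A permutation matrix can have reduced norm $-1$, so the elements
$r e^+$ need a small adjustment to become $\Gamma_G$-invariant.

\begin{lem}\label{lem:sign}
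There is a homomorphism $r \mapsto u_r$ from $\fR$ to the units of $(A^+)^{\Gamma_G}$, such that
$u_r \in \C^\times r Z(M) e^+$.
\end{lem}
\begin{proof}
If $\fR \subset G^\sharp$, take $u_r = r e^+$. Otherwise let $\Nrd(r_0) = -1$. Then $r_0$ acts as
an odd permutation on some $\fR$-orbit of blocks $M_i$ for which $m_i n_i d$ is odd. As $\fR$ is
abelian, the cycles of $r_0$ on this orbit have equal lengths, so their number is odd. If
$\gamma \in \Gamma_G$ fixes the inertial class of $\omega_i$, central characters show that
$\gamma^{m_i d} \in \Gamma_0$. So the stabilizer of $M_i$ in $\fR$ has odd order. It follows that
$\langle r_0 \rangle$ has odd index in $\fR$.

The element $-1 \in M_i$ has reduced norm $-1$. So we can choose $z_r \in Z(M)$ with $z_r^2 = 1$
and $r z_r \in G^\sharp$. The units $u_r = r z_r e^+$ are $\Gamma_G$-invariant, and
$u_r u_{r'} u_{rr'}^{-1} = z e^+$ with $z \in Z(M)$ and $z^2 = 1$. Such a $z$ acts by a sign on
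each block of $M$. Since $z e^+$ is invariant and $\Gamma_G$ permutes the $r e_\nu r^{-1}$
transitively, $z e^+ = \pm e^+$. We get a class in $H^2(\fR,\C^\times)$ that is killed by $2$. It
restricts trivially to the cyclic group $\langle r_0 \rangle$, so it is also killed by an odd
number. Hence it is trivial, and we can rescale the $u_r$.
\end{proof}

We now have $A^+ = \bigoplus_{r_1,r_2} u_{r_1} A u_{r_2}^{-1} \cong A \otimes \End(\C[\fR])$.
For $(r,\gamma) \in \Sigma$ and $a \in A$,
\begin{equation}\label{eq:matrix}
\alpha_\gamma (u_{r_1} a \, u_{r_2}^{-1}) =
u_{r_1 r^{-1}} \, \alpha_{(r,\gamma)}(a) \, u_{r_2 r^{-1}}^{-1} .
\end{equation}

\begin{cor}\label{cor:cross}
Let $\cC = A^{\Gamma_L} \rtimes \fR$, where $\fR = \Sigma/\Gamma_L$ acts through $\alpha$. Then
$\cB \cong e_\mu \cC e_\mu$ and $M_k(\cB) \cong \cC$.
\end{cor}
\begin{proof}
Embed $A^{\Gamma_L}$ in $(A^+)^{\Gamma_G}$ by
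$a \mapsto \sum_{\gamma \in \Gamma_G/\Gamma_L} \alpha_\gamma(a)$. By \eqref{eq:matrix}, this
embedding and $r \mapsto u_r$ identify $\cC$ with $(A^+)^{\Gamma_G}$, and $e_\mu$ corresponds to
$e_M$. Propositions \ref{prop:res} and \ref{prop:desc} give $\cB \cong e_\mu \cC e_\mu$. The
$\fR$-conjugates of $e_\mu$ correspond to the $k$ orbits of $\Gamma_L$ in $\Omega$. They are
orthogonal with sum $1$, so $\cC \cong M_k(e_\mu \cC e_\mu)$.
\end{proof}

\section{The structure of the Hecke algebras}\label{sec:str}

\subsection{Hecke algebras for the Levi subgroup}

Let $\cF(f)$ be the function $\chi \mapsto (\omega \otimes \chi)(f)$ on $X_\nr(L)$. The
homomorphism $\cF$ is injective on $\cH(L)^{\fs_L}$. If $f$ is supported in the coset
$x \in L/L^1$, then $\cF(f) = \theta_x \otimes \omega(f)$, where $\theta_x(\chi) = \chi(x)$. For
such $f$ and $\sigma = (r,\gamma,\chi)$, the definition of $J_\sigma$ gives
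\begin{equation}\label{eq:F}
\cF(\alpha_{(r,\gamma)} f) =
\chi(rx)^{-1} \, \theta_{rx} \otimes J_\sigma \omega(f) J_\sigma^{-1} .
\end{equation}
By (T), $\cF$ maps $e_{\lambda_L} \cH(L) e_{\lambda_L}$ onto $\C[X] \otimes \End(V_\lambda)$. As
$\lambda_L$ is a type, $\omega \otimes \chi \cong \omega$ if and only if $\chi|_X = 1$. Thus
$X = X^*(T_\fs)$.

Let $\rho,\rho'$ be twists of $\lambda$ by characters of $M$. By (C) for $P \cap M$ and Yoneda's
lemma, the action of $\cH(L)$ on Jacquet modules defines maps
\[
t : e_{\rho_L} \cH(L) e_{\rho'_L} \to e_\rho \cH(M) e_{\rho'} .
\]
They are compatible with products, with twisting by characters of $M$, and with conjugation
by $\fR$.

We abbreviate $\cH_\fs = \cH(T_\fs,W_\fs,q_\fs) = \cH(X \rtimes W_\fs,q_\fs)$. In the Bernstein
presentation \cite[\S 3]{Lus}, $\theta_x \in \cH_\fs$ is a multiple of $[x]$ for $x$ in the chamber
of $P \cap M$, and the $\theta_x$ span a copy of $\C[X]$. The $[w]$ with $w \in W_\fs$ form a basis
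of $\cH_\fs$ over $\C[X]$ on either side, and the centre is $\C[X]^{W_\fs}$. For a simple
reflection $s$, with simple root $a_s$ and parameter $q$,
\begin{equation}\label{eq:bern}
\theta_x [s] - [s] \theta_{sx} = (q-1) \frac{\theta_x - \theta_{sx}}{1 - \theta_{-a_s}},
\qquad ([s] + 1)([s] - q) = 0 .
\end{equation}

\begin{lem}\label{lem:t}
The isomorphism $e_\lambda \cH(M) e_\lambda \cong \cH_\fs \otimes \End(V_\lambda)$ can be chosen so
that it sends $t(f)$ to $\cF(f)$ for all $f \in e_{\lambda_L} \cH(L) e_{\lambda_L}$.
\end{lem}
\begin{proof}
The map $t \cF^{-1}$ is the identity on $\End(V_\lambda)$. For $x$ deep in the chamber,
$t \cF^{-1}(\theta_x)$ is supported in $K \tilde x K$ \cite[\S 7]{BK2}, so it is a multiple of
$[x]$. Such $x$ generate $X$, so $t \cF^{-1}(\theta_x) = \psi(x) \theta_x$ for a character $\psi$
of $X$. The Bernstein centre commutes with Jacquet restriction \cite{BeDe}, so $t \cF^{-1}$ maps
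$\C[X]^{W_\fs}$ into the centre. Hence $\psi$ is $W_\fs$-invariant, and we compose with the
automorphism $\theta_x [w] \mapsto \psi(x)^{-1} \theta_x [w]$.
\end{proof}

\begin{lem}\label{lem:rigid}
Let $\phi$ be an automorphism of $\cH_\fs$ of finite order which stabilizes every line
$\C \theta_x$. Then $\phi([s]) = [s]$ for every simple reflection $s \in W_\fs$.
\end{lem}
\begin{proof}
Write $\phi(\theta_x) = \psi(x) \theta_x$. As $\phi$ preserves the centre, $\psi$ is
$W_\fs$-invariant. In type $\GL$ we have $a_s = x - sx$ for some $x \in X$, so $\phi$ fixes
$\theta_{a_s}$. Put $\iota = [s](1 - \theta_{-a_s}) + 1 - q$. Then
\[
\{ h \in \cH_\fs \mid \theta_x h = h \theta_{sx} \text{ for all } x \in X \} = \iota \, \C[X] .
\]
Indeed, comparing terms of maximal length shows that such an $h$ has the form $[s] f + g$ with
$f,g \in \C[X]$. By \eqref{eq:bern} the condition then reads $(1-q) f = (1 - \theta_{-a_s}) g$.

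The left side is $\phi$-stable, so $\phi(\iota) = \iota u$ for a unit $u$ of $\C[X]$. Modulo the
$\phi$-stable left ideal $\cH_\fs (1 - \theta_{-a_s})$, this equation becomes
$1 - q \equiv (1-q) u$. Units are scalar multiples of monomials, so $u = \theta_{j a_s}$ with
$j \in \Z$. Then $\phi^N(\iota) = \iota \, \theta_{N j a_s}$ for all $N$, which forces $j = 0$. So
$\phi$ fixes $\iota$, and hence $[s]$.
\end{proof}

\begin{prop}\label{prop:str}
The relations \eqref{eq:bern} define an affine Hecke algebra
$\cH_\nu = \cH(T_\nu,W_\fs,q_\fs)$, and \eqref{eq:beta} defines an action $\beta$ of $\hat\Sigma$
on $\cH_\nu \otimes \End(V_\nu)$. There is an isomorphism
\[
A \cong \big( \cH_\nu \otimes \End(V_\nu) \big)^\Delta
\]
under which $\alpha_{(r,\gamma)}$ corresponds to $\beta_{(r,\gamma,\chi)}$.
\end{prop}
\begin{proof}
\emph{The algebra for $L$.} For $\rho,\rho' \in \Omega$, the space $\Hom(V_{\rho'},V_\rho)$ is
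irreducible under $K_L \times K_L$. Hence
\[
\cF( e_{\rho_L} \cH(L) e_{\rho'_L} ) =
\bigoplus\nolimits_{x \in S(\rho,\rho')} \theta_x \otimes \Hom(V_{\rho'},V_\rho)
\]
for a subset $S(\rho,\rho') \subset L/L^1$, which is nonempty because $\omega$ is irreducible. We
have $S(\rho,\rho) = X$ and $S(\rho,\rho') + S(\rho',\rho'') \subset S(\rho,\rho'')$. Therefore
$S(\rho,\rho') = x_\rho - x_{\rho'} + X$ for any choice of $x_\rho \in S(\rho,\lambda)$. The
representations $\omega$, $\lambda_L$ and $\rho_L$ all have $n_i$ equal factors on
$\GL_{m_i}(D)^{n_i}$, so we can choose $x_\rho$ to be $W_\fs$-invariant. We take $x_\lambda = 0$.

For $\chi \in \Delta$, \eqref{eq:F} shows that $J_{(1,1,\chi)}$ acts on $V_\rho$ by
$\chi(x_\rho)$, up to a factor independent of $\rho$. Hence
$X^*(T_\nu) = X + \sum_\rho \Z x_\rho$. This lattice is $\fR$-stable by \eqref{eq:F}. As the
$x_\rho$ are $W_\fs$-invariant, $\cH_\nu$ is defined and the $\theta_{x_\rho}$ are central in it.
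Moreover
\begin{equation}\label{eq:inv}
\big( \cH_\nu \otimes \End(V_\nu) \big)^\Delta = \bigoplus\nolimits_{\rho,\rho' \in \Omega}
\theta_{x_\rho - x_{\rho'}} \cH_\fs \otimes \Hom(V_{\rho'},V_\rho) .
\end{equation}

\emph{The isomorphism.} Write $\rho = \lambda \otimes \xi$, with $\xi$ a character of $M$ of finite
order $N$. The isomorphism $\alpha_\xi : \End(V_\lambda) \to \End(V_\rho)$ is conjugation by some
bijection $j_\rho : V_\lambda \to V_\rho$. Put
$c_\rho = t \cF^{-1}(\theta_{x_\rho} \otimes j_\rho) \in e_\rho A e_\lambda$. It has an inverse
$c_\rho^{-1} \in e_\lambda A e_\rho$, and
$A = \bigoplus_{\rho,\rho'} c_\rho (e_\lambda A e_\lambda) c_{\rho'}^{-1}$. We identify
$e_\lambda A e_\lambda$ with $\cH_\fs \otimes \End(V_\lambda)$ as in Lemma \ref{lem:t}. Then
\[
c_\rho \, a \, c_{\rho'}^{-1} \mapsto
(\theta_{x_\rho} \otimes j_\rho) \, a \, (\theta_{x_{\rho'}} \otimes j_{\rho'})^{-1}
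\]
is an isomorphism from $A$ onto \eqref{eq:inv}. It sends $t(f)$ to $\cF(f)$, and it sends
$\sum_\rho [s]_\rho$ to $[s] \otimes 1$, where $[s]_\rho = c_\rho [s] c_\rho^{-1}$. These elements
generate $A$.

\emph{The action.} On the $t(f)$ it is given by \eqref{eq:F}, so only the $[s]_\rho$ remain. The
automorphism $\phi(a) = c_\rho^{-1} \alpha_\xi(a) c_\rho$ of $e_\lambda A e_\lambda$ is the identity
on $\End(V_\lambda)$. So it preserves the commutant $\cH_\fs$. It stabilizes every $\C \theta_x$,
because on the level of $L$ it preserves the grading by $L/L^1$. Its $N$-th power is
$a \mapsto b^{-1} a b$, where
\[
b = \alpha_\xi^{N-1}(c_\rho) \cdots \alpha_\xi(c_\rho) \, c_\rho
\; \in \; \theta_{N x_\rho} \otimes \End(V_\lambda) .
\]
Since $\theta_{N x_\rho}$ is central, $\phi^N$ is the identity on $\cH_\fs$. Now
Lemma \ref{lem:rigid} gives $[s]_\rho = \alpha_\xi([s])$.

By (T), then, $[s]_\rho$ spans the space of elements of $e_\rho A e_\rho$ that are supported in
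$KsK$ and commute with $K$. Hence $\alpha_{(r,\gamma)}([s]_\rho)$ is a scalar multiple of
$[r s r^{-1}]_{r(\rho) \otimes \gamma}$. Each of these two elements has a spectrum of the form
$\{-1,q\}$ with $q > 1$, so the scalar is $1$ and the parameters agree. Finally, $\chi|_X$ is
$W_\fs$-invariant because $r(\omega) \otimes \gamma$ is, so $\chi$ is trivial on the roots. Thus
$\beta_\sigma$ respects \eqref{eq:bern}, and it corresponds to $\alpha_{(r,\gamma)}$.
\end{proof}

\subsection{Hecke algebras for the derived group}\label{par:proofs}

\begin{proof}[Proof of Theorem \ref{thm:2}]
(b) By Corollary \ref{cor:cross}, $M_k(\cB) \cong A^{\Gamma_L} \rtimes \fR$. By
Proposition \ref{prop:str}, $A^{\Gamma_L}$ is the algebra of invariants in
$\cH_\nu \otimes \End(V_\nu)$ for the group of all triples $(1,\gamma,\chi)$. The triples
$(1,\gamma,\gamma)$ with $\gamma \in \Gamma_0$ have $J_\sigma = 1$, and taking their invariants
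replaces $T_\nu$ by $T_\nu^\sharp$. The triples $(1,\gamma,1)$ with
$\gamma \in X^L(\omega,V_\nu)$ and $(1,1,\chi)$ with $\chi \in \Delta_\nu$ act trivially. Let $\cX$
be the quotient by these three subgroups. Since
$\Gamma_0 \cap X^L(\omega,V_\nu) \subset \Delta_\nu$, it is an extension of
$\Gamma_L / \Gamma_0 X^L(\omega,V_\nu)$ by $\Delta/\Delta_\nu$. Now use \eqref{eq:groups}.

(a) We apply Proposition \ref{prop:copies}, identifying $\cA$ with $e_M A^+ e_M$ by
Proposition \ref{prop:desc}. First we compute $Y$. As $A^+ = \sum_{r,r'} u_r \cA u_{r'}$, a
character acts trivially on $\cA$ if and only if it does so on $A^+$. By \eqref{eq:matrix}, this
means that it lies in $\Gamma_L$ and acts trivially on $A$. If $\beta_{(1,\gamma,\chi)}$ is trivial
on \eqref{eq:inv}, then $\chi|_X = 1$, so we may take $\chi = 1$. Then $J_{(1,\gamma,1)}$ must be
a scalar on $V_\nu$. The converse is clear, so $Y = X^L(\omega,V_\nu)$.

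It remains to find homogeneous units. Let $(r,\gamma) \in \Sigma$ and
$\rho = r(\lambda) \otimes \gamma$. The space
$e_{\lambda \otimes \gamma} \cA e_\lambda = u_r^{-1} e_\rho A e_\lambda$ is spanned by the elements
\[
a = u_r^{-1} (\theta_x [w] \otimes h), \qquad
x \in x_\rho + X, \; w \in W_\fs, \; h : V_\lambda \to V_\rho \text{ bijective}.
\]
Each $a$ has an inverse in $e_\lambda \cA e_{\lambda \otimes \gamma}$. Each $a$ is also homogeneous.
Indeed, a character $\delta$ of $G/G'$ fixes $\lambda_L$, so it lies in $\Gamma_L$. Its intertwiner
commutes with $K_L$, so it is a scalar on $V_\lambda$ and on $V_\rho$. Thus $a$ is an eigenvector of
every such $\alpha_\delta$.

Now $\Gamma_G$ preserves degrees and permutes the $e_{\lambda \otimes \gamma}$ transitively. So every
nonzero homogeneous component of $\cA$ contains an element $a$ as above. Let $\delta$ run through
representatives for $\Gamma_G$ modulo the stabilizer of $\lambda$. Then $\alpha_\delta(a)$ is an
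invertible element of $e_{\lambda \otimes \gamma\delta} \cA e_{\lambda \otimes \delta}$, and
$\sum_\delta \alpha_\delta(a)$ is a unit of $\cA$ with the same degree as $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Under \eqref{eq:star} this is Theorem \ref{thm:2}, so let $D = F$. For every Whittaker datum,
$\omega_i$ has a nonzero Whittaker functional, unique up to scalars \cite{GK}. After conjugating the
datum, we may assume that the functional is nonzero on $e_{\lambda_{L,i}} V_{\omega_i}$. By
Condition \ref{cond}, one datum serves for all $i$ in an $\fR$-orbit. We obtain a Whittaker
functional $\ell$ on $V_\omega$, for an $\fR$-stable datum, with $\ell|_{V_\lambda} \neq 0$.

By uniqueness we can scale $J_\sigma$ so that $\ell \circ J_\sigma = \ell$. Then $J$ is a linear
representation of $\hat\Sigma$. The normal subgroup $\Delta$ acts on $V_\lambda$ by scalars and fixes
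$\ell$. So it acts trivially on $V_\lambda$, and hence on $V_\nu = \sum_\sigma J_\sigma V_\lambda$.
Thus $T_\nu = T_\fs$, and $J$ is a representation of the finite abelian group $\Sigma/\Gamma_0$ on
$V_\nu$. By commutativity $X^L(\omega,V_\nu) = X^L(\omega,V_\mu)$, which proves the first assertion.

Choose a basis of $V_\nu$ consisting of eigenvectors for $J(\Gamma_L)$ and for the projection
$e_\mu$. Extending the eigencharacters, we get a representation $J'$ of $\Sigma/\Gamma_0$ which
agrees with $J$ on $\Gamma_L$ and commutes with $e_\mu$. For $\sigma = (r,\gamma)$, the operator
$J'_\sigma J_\sigma^{-1}$ lies in $\End(V_\nu)^{\Gamma_L}$ and depends only on $r$. The map
$r \mapsto J'_\sigma J_\sigma^{-1} u_r$ is again a homomorphism. So $\cC$ is also the crossed product
formed with $J'$ instead of $J$. In that presentation $e_\mu$ commutes with $\fR$, and
Corollary \ref{cor:cross} gives
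\[
\cB \cong e_\mu \cC e_\mu \cong
\big( \cH(T_\fs^\sharp,W_\fs,q_\fs) \otimes \End(V_\mu)
\big)^{\Gamma_L / \Gamma_0 X^L(\omega,V_\mu)} \rtimes \fR . \qedhere
\]
\end{proof}

\begin{rem}
In \cite[Theorem 4.15]{ABPS}, the cocycle of the $J_\sigma$ is also compared with that of the
intertwiners of $\pi = I_P^G(\omega \otimes \psi)$, for $\psi \in X_\nr(L)$. This can be read off from
\eqref{eq:matrix}. Let $(r,\gamma)$ run through the stabilizer of $\omega \otimes \psi$ in $\Sigma$,
and put $\sigma = (r,\gamma,\psi \, r(\psi)^{-1})$. By functoriality the $J_\sigma$ induce operators
$J_\sigma^M$ on $V = e_\nu I_{P \cap M}^M(\omega \otimes \psi)$, which implement
$\alpha_{(r,\gamma)}$ and have the same cocycle. By \eqref{eq:matrix}, the operators
$J_\sigma^M \otimes r^{-1}$ implement $\alpha_\gamma$ on $V \otimes \C[\fR]$. They restrict to the
$\cA$-module $e_M (V \otimes \C[\fR]) \cong e_G V_\pi$. So they come from isomorphisms
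$\pi \otimes \gamma \to \pi$, which multiply with the cocycle of the $J_\sigma$.
\end{rem}

\section{Examples}

We show that the hypothesis of Theorem \ref{thm:1} cannot be dropped. The underlying phenomenon, a
uniformizer of $D$ that conjugates a type to one of its twists, already appears in
\cite[Examples 5.7 and 5.8]{ABPS}.

Let the residue field of $F$ have odd order $q$. Let $D$ be the quaternion division algebra, with
uniformizer $\varpi_D$ and residue field $k_D$. Let $\eta$ be a ramified and $\epsilon$ the unramified
quadratic character of $F^\times$, both composed with $\Nrd$. A character $\varphi$ of $k_D^\times$
with $\varphi^q \neq \varphi$ gives an irreducible two-dimensional representation $\pi_\varphi$ of
$D^\times$, induced from $F^\times \fo_D^\times$, with simple type $(\fo_D^\times,\varphi)$. Its
restriction to $\fo_D^\times$ is $\varphi \oplus \varphi^q$, and $\varpi_D$ exchanges the two lines.
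The operator $\mathrm{diag}(1,-1)$ is an isomorphism $\pi_\varphi \otimes \epsilon \to \pi_\varphi$.

We fix $\varphi$ of order $2(q-1)$. Then $\varphi^q = \varphi \eta$, and the stabilizer in $\Gamma$ of
the inertial class of $\pi_\varphi$ is $\Gamma_0 \{1,\eta\}$.

\begin{ex}[The isomorphism fails for every action]\label{ex:1}
Take $G = L = D^\times$ and $\omega = \pi_\varphi$. The group $G^\sharp \subset \fo_D^\times$ is
compact, and $e^\sharp$ is the idempotent of its character $\varphi$. So
$e^\sharp \cH(G^\sharp) e^\sharp = \C$.

On the other hand, $V_\mu = V_\omega$, the torus $T_\fs^\sharp$ is a point, and $W_\fs = \fR = 1$. The
group $X^L(\fs)/X_\nr(L/L^\sharp Z(G))$ has order $2$. So the formula in Theorem \ref{thm:1} gives the
fixed algebra of an automorphism of $M_2(\C)$ of order at most $2$, which has dimension $2$ or $4$. In
Theorem \ref{thm:2}, the group $\cX$ has order $4$ and acts irreducibly on $V_\nu = V_\omega$.
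\end{ex}

\begin{ex}[The torus has to be enlarged]\label{ex:2}
Take $G = \GL_2(D)$ and $\omega = \pi_\varphi \otimes \pi_\varphi \zeta$, where $\zeta$ is a wildly
ramified character of $F^\times$. Then $M = L$, $\fR = 1$, $\Gamma_L = \Gamma_0 \{1,\eta\}$, and
$V_\mu = V_\nu$ has dimension $2$. The algebra $A$ has a basis consisting of the $l e_\lambda$ and
$l e_{\lambda \otimes \eta}$, for $l = (\varpi_D^a,\varpi_D^b)$ with $a + b$ even. So
$\cB \cong A^{\Gamma_L} = \C[z,z^{-1}]$, where $z = (\varpi_D,\varpi_D^{-1}) e_\mu$. The coordinate on
$T_\fs^\sharp$ is $z^2$.

This algebra is a domain. The formula in Theorem \ref{thm:1} gives an algebra that contains the fixed
points of a group of order at most $2$ on $\End(V_\mu)$, and hence a nontrivial idempotent.
\end{ex}

\begin{ex}[The number of copies changes]\label{ex:3}
Let $\varphi'$ be a faithful character of $k_D^\times$. Then $(\varphi')^{q-1}$ has order $q+1$, so it
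does not factor through the norm, and only $\Gamma_0$ fixes the inertial class of $\pi_{\varphi'}$.
Take $G = \GL_3(D)$ and $\omega = \pi_{\varphi'} \otimes \pi_{\varphi'} \eta \otimes \pi_\varphi$.
Then $\Gamma_L = \Gamma_0$ and $\Gamma_G = \Gamma_0 \{1,\eta\}$, and
\[
\Omega = \{ \varphi' \otimes \varphi' \eta \otimes \varphi, \;
\varphi' \otimes \varphi' \eta \otimes \varphi^q \} .
\]
The space $V_\mu$ is a line, so $X^L(\omega,V_\mu) = \{1,\epsilon\}$. The intertwiner for $\epsilon$
acts with opposite signs on the two lines $V_\rho$, so $X^L(\omega,V_\nu) = 1$. By
Theorem \ref{thm:2}, $\cH(G^\sharp)^\fs$ is Morita equivalent to $\cB$. As it has finitely many blocks,
it is not Morita equivalent to $\cB \oplus \cB$.
\end{ex}

\begin{thebibliography}{AFMO}

\bibitem[AFMO]{AFMO} J.D. Adler, J. Fintzen, M. Mishra, K. Ohara,
\emph{Structure of Hecke algebras arising from types}, arXiv:2408.07801.

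\bibitem[ABPS]{ABPS} A.-M. Aubert, P. Baum, R. Plymen, M. Solleveld,
\emph{Hecke algebras for inner forms of $p$-adic special linear groups},
J. Inst. Math. Jussieu \textbf{16} (2017), 351--419. We quote from arXiv:1406.6861.

\bibitem[BeDe]{BeDe} J. Bernstein (r\'edig\'e par P. Deligne),
\emph{Le ``centre'' de Bernstein}, in: Repr\'esentations des groupes r\'eductifs sur un corps
local, Hermann, Paris, 1984, 1--32.

\bibitem[BDK]{BDK} J. Bernstein, P. Deligne, D. Kazhdan,
\emph{Trace Paley--Wiener theorem for reductive $p$-adic groups},
J. Analyse Math. \textbf{47} (1986), 180--192.

\bibitem[BK1]{BK1} C.J. Bushnell, P.C. Kutzko, \emph{The admissible dual of $\SL(N)$}.
I, Ann. Sci. \'Ecole Norm. Sup. \textbf{26} (1993), 261--280;
II, Proc. London Math. Soc. \textbf{68} (1994), 317--379.

\bibitem[BK2]{BK2} C.J. Bushnell, P.C. Kutzko,
\emph{Smooth representations of reductive $p$-adic groups: structure theory via types},
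Proc. London Math. Soc. \textbf{77} (1998), 582--634.

\bibitem[GK]{GK} I.M. Gelfand, D.A. Kazhdan,
\emph{Representations of the group $\GL(n,K)$ where $K$ is a local field},
in: Lie groups and their representations, Halsted, New York, 1975, 95--118.

\bibitem[GR1]{GR1} D. Goldberg, A. Roche, \emph{Types in $\SL_n$},
Proc. London Math. Soc. \textbf{85} (2002), 119--138.

\bibitem[GR2]{GR2} D. Goldberg, A. Roche, \emph{Hecke algebras and $\SL_n$-types},
Proc. London Math. Soc. \textbf{90} (2005), 87--131.

\bibitem[Hen]{Hen} G. Henniart,
\emph{Repr\'esentations des groupes r\'eductifs $p$-adiques et de leurs sous-groupes
distingu\'es cocompacts}, J. Algebra \textbf{236} (2001), 236--245.

\bibitem[Lus]{Lus} G. Lusztig, \emph{Affine Hecke algebras and their graded version},
J. Amer. Math. Soc. \textbf{2} (1989), 599--635.

\bibitem[Nie]{Nie} S. Nie, \emph{Hecke algebras of types}, arXiv:2612.44420.

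\bibitem[Roc]{Roc} A. Roche, \emph{Parabolic induction and the Bernstein decomposition},
Compositio Math. \textbf{134} (2002), 113--133.

\bibitem[Sec]{Sec} V. S\'echerre,
\emph{Repr\'esentations lisses de $\GL(m,D)$, III: types simples},
Ann. Sci. \'Ecole Norm. Sup. \textbf{38} (2005), 951--977.

\bibitem[SS1]{SS4} V. S\'echerre, S. Stevens,
\emph{Repr\'esentations lisses de $\GL_m(D)$, IV: repr\'esentations supercuspidales},
J. Inst. Math. Jussieu \textbf{7} (2008), 527--574.

\bibitem[SS2]{SS6} V. S\'echerre, S. Stevens,
\emph{Smooth representations of $\GL_m(D)$, VI: semisimple types},
Int. Math. Res. Not. (2012), 2994--3039.

\bibitem[Sol]{Sol} M. Solleveld,
\emph{Endomorphism algebras and Hecke algebras for reductive $p$-adic groups},
J. Algebra \textbf{606} (2022), 371--470.

\bibitem[Tad]{Tad} M. Tadi\'c, \emph{Notes on representations of non-archimedean $\SL(n)$},
Pacific J. Math. \textbf{152} (1992), 375--396.

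\end{thebibliography}

\end{document}
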